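\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\codim}{codim}

\title[Sorting reflection factorizations]{Sorting reflection factorizations:\\ a short proof of the Lewis--Reiner theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lewis and Reiner proved that two reflection factorizations of a Coxeter element in a finite real reflection group lie in the same Hurwitz orbit if and only if they have the same multiset of conjugacy classes. We give a case-free proof in about a page, by sorting the factors in the order defined by a reduced word for the longest element. The proof uses only textbook facts about reduced words. It does not assume Hurwitz transitivity on shortest factorizations, which it proves as a special case.
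\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a finite real reflection group and $T$ its set of reflections. A \emph{factorization} of $w\in W$ is a tuple $(t_1,\dots,t_m)$ of reflections, of any length, with $t_1\cdots t_m=w$. A \emph{Hurwitz move} changes two adjacent entries by the rule
\[
(a,b)\longrightarrow(b,\,bab).
\]
Two tuples are \emph{equivalent}, or lie in the same \emph{Hurwitz orbit}, if they are connected by such moves and their inverses. Equivalent tuples have the same product, generate the same subgroup, and have the same multiset of conjugacy classes. A \emph{Coxeter element} is a product, in any order, of the simple reflections of any simple system.

\begin{theorem}[Lewis--Reiner {\cite[Theorem 1.1]{LR}}]\label{main}
In a finite real reflection group, two factorizations of a Coxeter element lie in the same Hurwitz orbit if and only if they have the same multiset of conjugacy classes.
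\end{theorem}

\subsection*{Previous proofs}
The case of shortest factorizations goes back to a 1974 letter of Deligne, and its first published proof is due to Bessis \cite[Proposition 1.6.1]{Be}. Lewis and Reiner reduce Theorem~\ref{main} to that case by classifying the circuits of finite root systems, with computer calculations in the exceptional types.

The simplest earlier proof that we know is that of Wegener and Yahiatene \cite{WY1}, which builds on work of Baumeister, Dyer, Stump and Wegener \cite{BDSW}. It is case-free. It views a factorization as a path in the Bruhat graph, and it has four ingredients:
\begin{enumerate}
\item[(i)] Dyer's theorems that a reflection subgroup has a canonical Coxeter system, and that the Bruhat graph induced on each of its cosets is isomorphic to the Bruhat graph of that system;
\item[(ii)] an analysis of dihedral Bruhat graphs, followed by a descent argument that removes the peaks of a path;
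\item[(iii)] transitivity on shortest factorizations, quoted from \cite[Theorem 1.3]{BDSW};
\item[(iv)] the observation, from \cite{LR}, that a pair of equal adjacent factors can be moved and conjugated.
\end{enumerate}

\subsection*{What is new}
We prove Theorem~\ref{main} without (i), (ii) or (iii). In their place we use two observations, each proved in a few lines. First, Hurwitz moves can sort a tuple with respect to any total order on $T$, and sorting brings equal factors together. Second, if the order comes from a reduced word for the longest element, then a strictly increasing product of $k$ reflections has Coxeter length at least $k$. A single induction then treats factorizations of all lengths, including the shortest ones. The whole proof is Section~\ref{sec:proof}.

Section~\ref{sec:all}, which is not needed for Theorem~\ref{main}, shows that the same two observations also give the Lewis--Reiner reduction theorem for arbitrary elements of $W$. Our method uses the finiteness of $W$, which is the hypothesis of Theorem~\ref{main}. The proof in \cite{WY1} also covers infinite Coxeter groups.

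The orders we use are Dyer's reflection orders \cite{Dy1}. The relation between multiplying by reflections and deleting letters is classical; see for instance \cite{Dy2}. For shortest factorizations, orders on the generators were used by Athanasiadis, Brady and Watt \cite{ABW} to prove shellability, and by M\"uhle and Ripoll \cite{MR} to give a criterion for Hurwitz transitivity. We claim no novelty for either observation alone. What is new, to our knowledge, is that together they control factorizations of arbitrary length.

\section{The proof}\label{sec:proof}

Let $S$ be a set of simple reflections of $W$, and let $\ell(w)$ be the length of a reduced (that is, shortest) word for $w$ in the alphabet $S$. We use three textbook facts; see \cite[\S\S1.3, 1.4, 2.3]{BB} and \cite[Chapter 1]{Hu}.
\begin{enumerate}
\item[(A)] $S$ generates $W$, and no proper subset of $S$ does.
\item[(B)] The longest element $w_0$ has length $N=|T|$, and every reduced word is a prefix of a reduced word for $w_0$.
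\item[(C)] If $a_1\cdots a_N$ is a reduced word for $w_0$, then the $N$ reflections
\[
r_i=a_1\cdots a_{i-1}\,a_i\,a_{i-1}\cdots a_1
\]
are distinct, and so they exhaust $T$.
\end{enumerate}
A total order $r_1<\dots<r_N$ on $T$ obtained as in (C) is a \emph{reflection order}. By (B), each $s\in S$ is the least element of some reflection order.

A \emph{pair} means two equal adjacent entries $(t,t)$ of a tuple. For $a,t\in T$ we have the moves
\begin{equation}\label{pairs}
(a,t,t)\to(t,tat,t)\to(t,t,a)\to(t,a,ata)\to(a,ata,ata).
\end{equation}
The first two moves show that a pair can slide past any entry, with no entry changed.

\begin{lemma}\label{sort}
For any total order on $T$, every tuple of reflections is equivalent to a strictly increasing tuple followed by zero or more pairs.
\end{lemma}

\begin{proof}
Take the lexicographically least tuple in the orbit. It is weakly increasing, because if it had adjacent entries $a>b$, the move $(a,b)\to(b,bab)$ would make it smaller. Now slide pairs to the right end until the remaining entries are distinct.
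\end{proof}

\begin{lemma}\label{length}
If $t_1<\dots<t_k$ in a reflection order, then $k\le\ell(t_1\cdots t_k)$.
\end{lemma}

\begin{proof}
Put $w=t_1\cdots t_k$. Left multiplication by $r_i$ deletes the $i$th letter from any word that begins with $a_1\cdots a_i$. So multiplying $w_0=a_1\cdots a_N$ on the left by $t_k$, then by $t_{k-1}$, and so on, deletes $k$ letters, from right to left. Hence $\ell(ww_0)\le N-k$, and
\[
N=\ell(w_0)\le\ell(w^{-1})+\ell(ww_0)\le\ell(w)+N-k.\qedhere
\]
\end{proof}

\begin{proposition}\label{normal}
Let $s_1,\dots,s_n$ be distinct elements of $S$, where $n\ge0$. Every factorization of $s_1\cdots s_n$ is equivalent to $(s_1,\dots,s_n)$ followed by pairs.
\end{proposition}

\begin{proof}
We use induction on $n$. Choose a reflection order, with least element $s_1$ if $n\ge1$. By Lemma~\ref{sort} it suffices to treat a strictly increasing factorization $(t_1,\dots,t_k)$. If $n=0$, then $k=0$ by Lemma~\ref{length}.

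Let $n\ge1$, and suppose that the factorization does not begin with $s_1$. Then $(s_1,t_1,\dots,t_k)$ is a strictly increasing factorization of $s_2\cdots s_n$. By induction it is equivalent to $(s_2,\dots,s_n)$ followed by pairs. By Lemma~\ref{length} it has at most $n-1$ entries, so no pairs occur. Since equivalent tuples generate the same subgroup, we get $s_1\in\langle s_2,\dots,s_n\rangle$, contrary to (A).

Hence $t_1=s_1$. Apply the induction hypothesis to the factorization $(t_2,\dots,t_k)$ of $s_2\cdots s_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Hurwitz moves preserve the multiset of conjugacy classes. For the converse, choose $S=\{s_1,\dots,s_n\}$ so that the Coxeter element is $c=s_1\cdots s_n$. By Proposition~\ref{normal}, any factorization of $c$ is equivalent to one of the form
\[
(s_1,\dots,s_n,\;u_1,u_1,\;\dots,\;u_p,u_p).
\]
We finish with observation (iv). The pairs can be permuted by sliding. We can also slide a pair $(u,u)$ to the place just after $s_i$, change it to $(s_ius_i,s_ius_i)$ by \eqref{pairs}, and slide it back. As $S$ generates $W$, each $u_j$ can thus be replaced by any conjugate, with the other entries unchanged. So the orbit depends only on the multiset of classes of $u_1,\dots,u_p$. That multiset is determined by the multiset of classes of the original factorization: remove the classes of $s_1,\dots,s_n$ and halve the remaining multiplicities.
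\end{proof}

\begin{example}
In the symmetric group on three letters, let $s=(1\,2)$, $r=(1\,3)$ and $t=(2\,3)$. The word $w_0=sts$ gives the order $s<r<t$. Applying a move at the first descent each time sorts the factorization $(t,s,t,s)$ of $c=st$:
\[
(t,s,t,s)\to(s,r,t,s)\to(s,r,s,r)\to(s,s,t,r)\to(s,s,r,s)\to(s,s,s,t).
\]
Sliding a pair gives the normal form $(s,t,s,s)$. Note that an increasing tuple need not give a directed path in the Bruhat graph: the partial products of $(r,t)$ have lengths $3$ and $2$. So sorting is a different operation from the removal of peaks in \cite{BDSW,WY1}.
\end{example}

\section{Arbitrary elements}\label{sec:all}

The circuit classification in \cite{LR} serves to prove the following result. A uniform proof through Bruhat graphs is given in \cite[Theorem 1.1]{WY2}. We deduce it from Lemmas~\ref{sort} and~\ref{length}.

\begin{theorem}[Lewis--Reiner {\cite[Corollary 1.4]{LR}}]
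Every factorization of an element $w\in W$ is equivalent to a shortest factorization of $w$ followed by pairs.
\end{theorem}

We need one more textbook fact \cite[\S\S1.10, 1.12]{Hu}. Let $V$ be the Euclidean space on which $W$ acts.
\begin{enumerate}
\item[(D)] Given $v\in V$, one can choose $S$ so that the stabilizer $W_v$ is generated by a subset $J$ of $S$. Every element of $W_v$ then has a reduced word with all its letters in $J$.
\end{enumerate}

\begin{proof}
Call a tuple \emph{pair-free} if no equivalent tuple contains a pair. By sliding pairs to the end and using induction on the number of entries, it suffices to show that a pair-free factorization is shortest.

We first claim that \emph{if the product of a pair-free tuple fixes a vector $v$, then every entry fixes $v$}. Choose $S$ and $J$ as in (D). Take an element of $W_v$ of maximal length $M$ and a reduced word for it with letters in $J$, and extend this word to a reduced word for $w_0$. In the resulting reflection order, $r_1,\dots,r_M$ lie in $W_v$. Equivalent tuples generate the same subgroup, so by Lemma~\ref{sort} we may assume that the tuple is strictly increasing. Its entries outside $\{r_1,\dots,r_M\}$ form a final segment $u_1<\dots<u_q$. The product $u_1\cdots u_q$ lies in $W_v$, because the whole product and the earlier entries do. Lemma~\ref{length} now gives
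\[
M+q\le\ell(r_1\cdots r_M\,u_1\cdots u_q)\le M.
\]
So $q=0$, which proves the claim.

Let $(t_1,\dots,t_m)$ be a pair-free factorization of $w$. Its prefixes are pair-free too, so the claim gives
\[
\Fix(t_1\cdots t_i)=\Fix(t_1)\cap\dots\cap\Fix(t_i)\qquad(1\le i\le m).
\]
Thus the codimension of $\Fix(t_1\cdots t_i)$ grows by $0$ or $1$ at each step. It also changes parity at each step, since an orthogonal map $g$ has determinant $(-1)^{\codim\Fix(g)}$. Hence $\codim\Fix(w)=m$. A product of $k$ reflections fixes a subspace of codimension at most $k$, so $w$ has no factorization with fewer than $m$ entries.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABW} C.~A. Athanasiadis, T.~Brady and C.~Watt, \emph{Shellability of noncrossing partition lattices}, Proc. Amer. Math. Soc. \textbf{135} (2007), 939--949.

\bibitem{BDSW} B.~Baumeister, M.~Dyer, C.~Stump and P.~Wegener, \emph{A note on the transitive Hurwitz action on decompositions of parabolic Coxeter elements}, Proc. Amer. Math. Soc. Ser. B \textbf{1} (2014), 149--154; arXiv:1402.2500.

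\bibitem{Be} D.~Bessis, \emph{The dual braid monoid}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{36} (2003), 647--683.

\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter Groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{Dy1} M.~J. Dyer, \emph{Hecke algebras and shellings of Bruhat intervals}, Compositio Math. \textbf{89} (1993), 91--115.

\bibitem{Dy2} M.~J. Dyer, \emph{On minimal lengths of expressions of Coxeter group elements as products of reflections}, Proc. Amer. Math. Soc. \textbf{129} (2001), 2591--2595.

\bibitem{Hu} J.~E. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge Studies in Advanced Mathematics 29, Cambridge University Press, 1990.

\bibitem{LR} J.~B. Lewis and V.~Reiner, \emph{Circuits and Hurwitz action in finite root systems}, New York J. Math. \textbf{22} (2016), 1457--1486; arXiv:1603.05969.

\bibitem{MR} H.~M\"uhle and V.~Ripoll, \emph{Connectivity properties of factorization posets in generated groups}, Order \textbf{37} (2020), 115--149; arXiv:1710.02063.

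\bibitem{WY1} P.~Wegener and S.~Yahiatene, \emph{A note on non-reduced reflection factorizations of Coxeter elements}, Algebr. Comb. \textbf{3} (2020), 465--469; arXiv:1901.05781.

\bibitem{WY2} P.~Wegener and S.~Yahiatene, \emph{Reflection factorizations and quasi-Coxeter elements}, J. Comb. Algebra \textbf{7} (2023), 127--157; arXiv:2110.14581.

\end{thebibliography}

\end{document}
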